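# K-theory and classification of ring C\*-algebras over finitely generated fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz and Li extended Cuntz's $ax+b$-algebras $\mathcal Q_{\mathbb N}$ and $\mathcal Q_{\mathbb Z}$ to algebras $\mathfrak A[R]$ attached to integral domains $R$ with finite quotients. We compute the K-theory of $\mathfrak A[R]$, including its torsion and the class of the unit, whenever the fraction field of $R$ is finitely generated. This classifies these algebras up to isomorphism. It covers all subrings of global fields, and it solves the extension problems left open for function fields by X. Li in 2011.

## 1. Introduction

Throughout, $R$ is a countable integral domain which is not a field and in which $N(a)=|R/aR|$ is finite for all $a\ne0$. Let $F$ be its fraction field, $\mu$ the finite group of roots of unity in $F$, and $w=|\mu|$. The ring C\*-algebra $\mathfrak A[R]$ is generated by the operators $\xi_x\mapsto\xi_{ax+b}$ on $\ell^2(R)$, for $a,b\in R$ and $a\neq0$. We write $G^{(\infty)}$ for a countably infinite direct sum of copies of $G$.

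### Previous results

Cuntz [C] proved that $\mathcal Q_{\mathbb N}$ and $\mathcal Q_{\mathbb Z}=\mathfrak A[\mathbb Z]$ are simple and purely infinite. He described them by adelic crossed products and computed $K_0\cong K_1\cong\mathbb Z^{(\infty)}$. Cuntz and Li [CL1] extended the structural results to all $R$. Thus $\mathfrak A[R]$ is a UCT Kirchberg algebra, and its isomorphism class is determined by $(K_0,[1],K_1)$. The following was known about this invariant.

* For rings of integers in number fields it was computed by Cuntz–Li [CL2] and Li–Lück [LiL], with a new proof by Bruce–Kubota–Takeishi [BKT]. All these algebras are isomorphic to $\mathcal Q_{\mathbb N}$.
* For $\mathbb F_q[T]$ it was computed by Cuntz–Li [CL3].
* For rings of integers in function fields over $\mathbb F_q$ with a single infinite place, of degree $f$, Li [Li1] computed the K-groups after inverting $(q^f-1)/(q-1)$. He showed that, for fixed $q$, they distinguish the degrees $f$ prime to $q-1$. Extension problems prevented a general integral computation.

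### New results

Extend $N$ multiplicatively to $F^\times$. For a prime $\ell\ne\operatorname{char}F$, the ring $R_\ell=\varprojlim R/\ell^kR$ is a free $\mathbb Z_\ell$-module of finite rank $d_\ell\geq0$. For $0\neq a\in R$, the determinant of $a$ on $R_\ell$ has the same $\ell$-adic valuation as $N(a)$. We therefore obtain a character
$$\chi_\ell:F^\times\to\mathbb Z_\ell^\times,\qquad \chi_\ell(a)=\det\big(a\mid R_\ell[1/\ell]\big)\big/N(a).$$

Call $R$ *exceptional* if it is an order in a totally imaginary number field. In that case put $m_\ell=1$ for all $\ell$. Otherwise every $\chi_\ell$ is nontrivial (Lemma 2.1). Let $n_\ell$ be the largest power of $\ell$ such that $\chi_\ell\equiv1 \pmod{n_\ell}$, and put $n_\ell=1$ for $\ell=\operatorname{char}F$. Let $w_\ell$ be the $\ell$-part of $w$, and put $m_\ell=n_\ell/w_\ell$. In both cases define the formal products
$$m(R)=\prod_\ell m_\ell,\qquad e(R)=\prod_{\ell\text{ invertible in }R}m_\ell .$$

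**Theorem A.**

1. *For every $R$, the $m_\ell$ are integers. The $\ell$-primary torsion subgroup of $K_i(\mathfrak A[R])$ is a free $\mathbb Z/m_\ell$-module, of exponent exactly $m_\ell$ when $i=0$. The class $[1]$ has finite order $e(R)$.*
2. *Suppose that $F^\times/\mu$ is free abelian, as it is for every finitely generated field. Then*
$$K_0(\mathfrak A[R])\cong K_1(\mathfrak A[R])\cong\mathbb Z^{(\infty)}\oplus\bigoplus_\ell(\mathbb Z/m_\ell)^{(\infty)},$$
*except that the summand $\mathbb Z^{(\infty)}$ is omitted when $w=1$.*

**Corollary B.** *Let $R$ and $R'$ be as in Theorem A(2). Then $\mathfrak A[R]$ and $\mathfrak A[R']$ are stably isomorphic if and only if $m(R)=m(R')$ and either $w=w'=1$ or $w,w'>1$. They are isomorphic if and only if, in addition, $e(R)=e(R')$. In particular, $\mathfrak A[R]\cong\mathcal Q_{\mathbb N}$ if and only if $w>1$ and $m(R)=1$.*

For a set $T$ of places of a global field, let $w_T$ be the greatest common divisor of the numbers $|\mu(F_v)|$ over the non-complex $v\in T$.

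**Theorem C.** *Every proper subring $R$ of a global field $F$, with fraction field $F$, has finite quotients. Let $P$ be the set of non-archimedean places at which $R$ is integral, and let $S$ be the set of all other places. If $R$ is not exceptional, then*
$$m(R)=\max(w_P,w_S)/w .$$
*If moreover $S$ is finite, then $m(R)=w_S/w$.*

For example, let $R$ be the ring of $S$-integers in any global function field with constant field $\mathbb F_q$, where $S$ is finite and nonempty. With $\delta=\gcd_{v\in S}\deg v$,
$$K_0(\mathfrak A[R])\cong K_1(\mathfrak A[R])\cong\Big(\mathbb Z^{q-2}\oplus\mathbb Z\Big/\tfrac{q^\delta-1}{q-1}\Big)^{(\infty)},$$
and $[1]$ has order $(q^\delta-1)/(q-1)$. This contains both main theorems of [Li1] and removes their restrictions.

When $F^\times/\mu$ is not free, we claim only part (1) of Theorem A.

### Method

We lift the additive part of the crossed product to a spectrum $X$. Its $\ell$-completion is a sphere on which $F^\times$ acts by $\chi_\ell$. Adams operations show that such an action has no higher twisting in K-theory, and this settles all differentials and extensions.

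Several ideas come from earlier work. The sphere is closely related to Clausen's $p$-adic J-homomorphisms [Cl]. Spectra realizing groupoid homology appear in [Li2]. The use of groupoid homology for these algebras follows [BKT], and the description of twists by units of ring spectra follows [ABGHR, DP].

## 2. Preliminaries

By the Krull–Akizuki theorem, the integral closure of $R$ is a Dedekind domain with finite residue fields. So $F$ embeds in a local field, and $\mu$ is finite cyclic. Hence $F^\times=\mu\times\Gamma$ with $\Gamma$ torsion-free. The rank of $\Gamma$ is infinite, since $F$ contains $\mathbb Q$ or $\mathbb F_p(x)$.

A finitely generated field $F$ is the fraction field of a normal finitely generated ring. The unit group of that ring is finitely generated, and $F^\times$ modulo those units embeds in a free group of divisors. So $\Gamma$ is free in this case.

A *lattice* is a nonzero fractional ideal of $R$. Any two lattices are commensurable. Let $A$ be the completion of $F$ in the topology they define. It is a locally compact, totally disconnected $F$-algebra. Let $\operatorname{vol}(I)$ be the Haar measure of the closure $\bar I$, normalized by $\operatorname{vol}(R)=1$. Put
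$$B=C_0(A)\rtimes F,\qquad B_\Delta=B\rtimes(\mu\times\Delta)\quad(\Delta\le\Gamma).$$
In particular $B_1=B\rtimes\mu$. By [CL1], $\mathfrak A[R]$ is purely infinite and simple, and it is the full corner of $B_\Gamma$ cut out by $1_{\bar R}$. It is nuclear and satisfies the UCT because $F\rtimes F^\times$ is amenable. Decomposing $R$ into cosets of $aR$ gives
$$(N(a)-1)[1]=0\qquad(0\ne a\in R).\tag{2.1}$$

If $R$ is exceptional, $B_\Gamma$ is the same as for the maximal order. Both K-groups are then $\mathbb Z^{(\infty)}$ by [LiL, Theorem 1.2], and $[1]=0$ by (2.1). This proves Theorem A in that case. **From now on $R$ is not exceptional.**

**Lemma 2.1.** *Suppose $\operatorname{char}F=0$. There are no field embeddings $\sigma_1,\dots,\sigma_d:F\to L$, with $d\ge0$, such that $\prod_i\sigma_i(a)=N(a)$ for all $a\in F^\times$. In every characteristic, each $\chi_\ell$ is nontrivial.*

*Proof.* Suppose such embeddings exist. Then $d\ge1$, since $N\neq1$. For $a\in R$, the polynomial $f_a(x)=\prod_i(x-\sigma_ia)$ takes integer values on $\mathbb Z$. Hence $d!f_a\in\mathbb Z[x]$. Thus $a$ has degree at most $d$ over $\mathbb Q$, and $d!\,a$ is an algebraic integer. It follows that $F$ is a number field and $R$ is an order.

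Taking $a=2$ gives $d=[F:\mathbb Q]$. Taking a primitive element shows that the $\sigma_i$ are all the distinct embeddings. So $N_{F/\mathbb Q}=N>0$ on $F^\times$. By weak approximation $F$ has no real place, and $R$ is exceptional, a contradiction.

In characteristic zero, triangularizing the action of $F$ on $R_\ell\otimes_{\mathbb Z_\ell}\overline{\mathbb Q}_\ell$ writes the determinant as a product of embeddings. So $\chi_\ell\ne1$. In positive characteristic, $\chi_\ell=1/N\neq1$. ∎

**Lemma 2.2.** *The groups $K_*(B)$ and $M:=K_0(B_1)$ are torsion-free, and $K_1(B_1)=0$.*

*Proof.* We have $C_0(A)=\varinjlim c_0(F/I)$, where $I$ runs through the $\mu$-stable lattices. So $B$ and $B_1$ are inductive limits of algebras Morita equivalent to $C^*(I)$ and $C^*(I\rtimes\mu)$, respectively. In positive characteristic these algebras are AF.

In characteristic zero, $w$ is even, and $I$ is an increasing union of $\mu$-stable subgroups $\mathbb Z^r$. The action of $\mu$ on each is free away from $0$. For such an action of a cyclic group of even order, [LaL, Theorem 0.1] says that $C^*(\mathbb Z^r\rtimes\mu)$ has torsion-free $K_0$ and zero $K_1$. Also $K_*(C^*(\mathbb Z^r))$ is torsion-free. Now use continuity of K-theory. ∎

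## 3. A spectrum for the additive action

We work in the $\infty$-category $\mathrm{Sp}$ of spectra. Let $\mathbb S$ be the sphere spectrum and $\mathbf K(D)$ the K-theory spectrum of a C\*-algebra $D$. Once a prime $\ell$ is fixed, a hat denotes $\ell$-completion.

Define
$$\mathbb S[A]=\operatorname*{colim}_{A^+\to Q}\operatorname{Map}_*(Q,\mathbb S),\qquad X=\mathbb S[A]_{hF},$$
where $Q$ runs through the finite pointed quotients of the one-point compactification $A^+$. The spectrum $\mathbb S[A]$ is connective and carries an action of $F\rtimes F^\times$. Its homology is $C_c(A,\mathbb Z)$, concentrated in degree $0$. The spectrum $X$ of homotopy orbits carries an action of $F^\times$.

**Lemma 3.1.** *There is an $F\rtimes F^\times$-equivariant equivalence $KU\wedge\mathbb S[A]\simeq\mathbf K(C_0(A))$ inducing the identity of $C_c(A,\mathbb Z)$ on $\pi_0$.*

*Proof.* Consider the two contravariant functors
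$$Q\mapsto KU\wedge\operatorname{Map}_*(Q,\mathbb S),\qquad Q\mapsto\mathbf K(C_0(Q\setminus\{*\}))$$
on finite pointed sets. Both satisfy the Segal condition, so both are commutative monoid objects in $\mathrm{Sp}^{op}$ with underlying object $KU$. In an additive $\infty$-category, the forgetful functor from commutative monoids is an equivalence [GGN, §2]. The two functors are therefore naturally equivalent. Extend by filtered colimits to pointed profinite sets, and use continuity of $\mathbf K$. ∎

**Lemma 3.2.** *If $\ell\neq\operatorname{char}F$, then $\widehat X\simeq\Sigma^{d_\ell}\widehat{\mathbb S}$, and $F^\times$ acts on $\pi_{d_\ell}\widehat X=\mathbb Z_\ell$ by $\chi_\ell$. If $\ell=\operatorname{char}F$, then $\widehat X=0$.*

*Proof.* By Shapiro's lemma,
$$H_j(X)=H_j(F;C_c(A,\mathbb Z))=\varinjlim_IH_j(F;\mathbb Z[F/I])=\varinjlim_I H_j(I).$$
For $J\subset I$, the transition map is the transfer. Its composite with $H_j(J)\to H_j(I)$ is multiplication by $[I:J]$.

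In characteristic $p$, the subgroup $J$ is a direct summand of $I$, and $H_j(I)$ is $p$-primary torsion for $j>0$. So $H_*(X)=\mathbb Z[1/p]$ is concentrated in degree $0$, with $a$ acting by $N(a)^{-1}$.

In characteristic zero, $H_j(I)=\Lambda^jI$ embeds in $\Lambda^j_{\mathbb Q}F$. Hence
$$H_j(X)=\bigcup_I\operatorname{vol}(I)\,\Lambda^jI\subset\Lambda^j_{\mathbb Q}F,\qquad a\text{ acts by }N(a)^{-1}\Lambda^ja .\tag{3.1}$$
Put $d=d_\ell$. The element $\ell\in F^\times$ acts on $H_j(X)$ invertibly, by the scalar $\ell^{j-d}$. So $H_j(X)$ is uniquely $\ell$-divisible for $j\ne d$.

The completion of $\Lambda^dI$ is the rank one module $\Lambda^d_{\mathbb Z_\ell}\widehat I$. The index of $\Lambda^d\widehat J$ in it is the $\ell$-part of $[I:J]$. Thus the transfers in degree $d$ are isomorphisms modulo every $\ell^k$.

For $\ell\ne\operatorname{char}F$, it follows in either characteristic that $H_*(X;\mathbb Z/\ell^k)$ is $\mathbb Z/\ell^k$ in degree $d_\ell$ and zero elsewhere, with action $\chi_\ell$. Since $X$ is connective, the Hurewicz and Whitehead theorems for $\ell$-complete spectra give both assertions. ∎

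**Lemma 3.3.** *There is a finite set $\Sigma\subset F^\times$ such that $H_*(H;H_j(X;\mathbb Q))=0$ for all $j$ and all subgroups $H\le F^\times$ containing $\Sigma$.*

*Proof.* Each element of an abelian group $H$ acts trivially on the homology of $H$ with coefficients in any $H$-module. In positive characteristic, one element $a$ with $N(a)\ne1$ therefore suffices.

In characteristic zero, (3.1) shows that the element $2$ deals with every $j\ne d:=d_2$. The module $H_d(X;\mathbb Q)$ is a direct summand of the commutative ring $T=F^{\otimes_{\mathbb Q}d}$, on which $a$ acts by multiplication by $\varphi(a)=N(a)^{-1}a^{\otimes d}$.

The elements $\varphi(a)-1$ generate the unit ideal of $T$. Otherwise the quotient by a maximal ideal containing them would contradict Lemma 2.1. Finitely many of them suffice, and we add the corresponding elements $a$ to $\Sigma$. The $T$-module $H_*(H;T)$ is then annihilated by the unit ideal. ∎

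## 4. Adding the roots of unity

We use the Davis–Lück form of the Baum–Connes theorem [DL, HK, Kr]. Let $G$ be a countable amenable group and $D$ a separable $G$-C\*-algebra. There is a spectrum-valued homology theory $\mathbf K^G(Z;D)$ on $G$-CW-complexes, natural and exact in $D$, with
$$\mathbf K^G(G\times_HZ;D)\simeq\mathbf K^H(Z;D),\quad \mathbf K^G(\mathrm{pt};D)\simeq\mathbf K(D\rtimes G),\quad\mathbf K^G(EG;D)\simeq\mathbf K(D)_{hG}.$$
On proper complexes it is equivariant K-homology. For every $Z$, the projection $Z\times\underline EG\to Z$ induces an equivalence. Put
$$\Phi^G(Z;D)=\operatorname{cofib}\big(\mathbf K^G(Z\times EG;D)\to\mathbf K^G(Z;D)\big),\qquad \Phi^G(D)=\Phi^G(\mathrm{pt};D).$$
By induction over the cells of $\underline EG$, a map of spaces or of coefficients induces an equivalence on $\Phi^G$ as soon as it does so on $\Phi^C$ for every finite subgroup $C$.

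For $\nu\le\mu$, let
$$\Omega_\nu=\big(\mathbb Z[t]/(t^{|\nu|}-1)\big)\big[(1-t)^{-1}\big],\qquad\Omega=\Omega_\mu.$$
The group $\Omega$ is torsion-free of rank $w-1$, and $\dim_{\mathbb F_\ell}\Omega/\ell=w-w_\ell$. Also $\Omega[1/w]\cong\mathbb Z[1/w]^{w-1}$. If $\nu$ is an $\ell$-group, then $\Omega_\nu$ is uniquely $\ell$-divisible.

**Proposition 4.1.** *For $H=\nu\times\Delta$, with $\nu\le\mu$ and $\Delta\le\Gamma$, there is a cofibre sequence*
$$(KU\wedge X)_{hH}\to\mathbf K(B\rtimes H)\to\Phi^H(\mathbb C),\qquad\pi_*\Phi^H(\mathbb C)=\Omega_\nu\otimes\Lambda^*\Delta,$$
*natural in $\Delta$. The exterior algebra is graded by parity.*

*Proof.* Let $G=F\rtimes H$. By Lemma 3.1, the first term is $\mathbf K(C_0(A))_{hG}$. We show that inclusion of groups and evaluation at $0$ give equivalences
$$\Phi^G(C_0(A))\leftarrow\Phi^H(C_0(A))\to\Phi^H(\mathbb C).$$

If a finite group $C$ acts freely on a second countable, locally compact, totally disconnected space $U$, then $U\cong C\times U_0$. Hence $\Phi^C(C_0(U))=0$. Since $H$ acts freely on $A\setminus\{0\}$, the right-hand map is an equivalence.

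The left-hand map is induced by $G/H=F\to\mathrm{pt}$. For finite $C\le G$ we must therefore show that
$$\bigoplus_{z\in C\backslash F}\Phi^{C_z}(C_0(A))\to\Phi^C(C_0(A))$$
is an equivalence. A nonidentity element of $G$ has at most one fixed point in $A$, and that point lies in $F$. So $Z=\{z\in A:C_z\ne1\}$ is a finite subset of $F$. By the vanishing for free actions, we may replace $A$ by $Z$ and discard the summands with $z\notin Z$. Since $C_z$ acts freely on $Z\setminus\{z\}$, the map becomes
$$\bigoplus_{z\in C\backslash Z}\Phi^{C_z}(\mathbb C\,1_{\{z\}})\to\Phi^C(C_0(Z)).$$
This is an equivalence by imprimitivity.

Finally, $\underline EH=E\Delta$, and $E\nu$ is the unit sphere in an infinite sum of copies of a faithful character $t$ of $\nu$. The Thom isomorphism gives
$$\pi_*\Phi^H(\mathbb C)=\widetilde K^\nu_*(S^{\infty t}\wedge B\Delta_+)=\Omega_\nu\otimes KU_*(B\Delta)=\Omega_\nu\otimes\Lambda^*\Delta,$$
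where $B\Delta$ is the classifying space. ∎

In particular $\mathbf K(B)\simeq KU\wedge X$. If $\Sigma\subset\mu\times\Delta$, then Lemma 3.3 shows that $(KU\wedge X)_{h(\mu\times\Delta)}$ has torsion homotopy groups. Thus
$$K_*(B_\Delta)\to\Omega\otimes\Lambda^*\Delta\quad\text{is a rational isomorphism.}\tag{4.1}$$

**Lemma 4.2.** *For every prime $\ell$ and every finitely generated $\Delta\le\Gamma$, there is an exact sequence*
$$0\to\pi_*\big((KU\wedge X)_{h(\mu\times\Delta)}\big)^\wedge\to\pi_*\mathbf K(B_\Delta)^\wedge\to\mathbb Z_\ell^{\,w-w_\ell}\otimes\Lambda^*\Delta\to0 .$$

*Proof.* By Proposition 4.1, only injectivity needs proof. Write $\mu=\nu\times\nu'$ with $|\nu|=w_\ell$, and put $D=B\rtimes(\nu\times\Delta)$. The map factors as
$$\big((KU\wedge X)_{h(\nu\times\Delta)}\big)_{h\nu'}\to\mathbf K(D)_{h\nu'}\to\mathbf K(D\rtimes\nu').$$
The first arrow is an $\ell$-adic equivalence, because $\Omega_\nu$ is uniquely $\ell$-divisible.

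Since $|\nu'|$ is prime to $\ell$, the completed middle term has homotopy groups $(\pi_*\mathbf K(D)^\wedge)_{\nu'}$. The composite $D\to D\rtimes\nu'\to M_{|\nu'|}(D)$ induces $\sum_{\zeta\in\nu'}\zeta$, which is injective on these coinvariants. ∎

Let $M'$ and $M''$ be the kernel and image of $M=K_0(B_1)\to\Omega$. Proposition 4.1 gives $M'=\pi_0((KU\wedge X)_{h\mu})$. Let $\operatorname{ind}:K_0(B)\to M$ and $\operatorname{res}:M\to K_0(B)$ be induced by $B\to B\rtimes\mu\to M_w(B)$.

**Lemma 4.3.** *The group $\Gamma$ acts trivially on $M''$. For $x\in M'$ we have $wx=\operatorname{ind}\operatorname{res}x$.*

*Proof.* For $\gamma\in\Gamma$, the subgroup $(\gamma-1)M$ maps to zero in $K_0(B_{\langle\gamma\rangle})$. Since $\Omega\to\Omega\otimes\Lambda^*\langle\gamma\rangle$ is injective, this subgroup lies in $M'$.

If $x\in M'$, then $kx=\operatorname{ind}y$ for some $k\ge1$ and $y\in K_0(B)$. We have $\operatorname{ind}\operatorname{res}\operatorname{ind}y=\sum_{\zeta\in\mu}\operatorname{ind}(\zeta y)=w\operatorname{ind}y$. Cancel $k$ using Lemma 2.2. ∎

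## 5. The computation at one prime

Fix a prime $\ell$ and write $\chi=\chi_\ell$. Let $\mathcal D$ be the symmetric monoidal $\infty$-category of $\ell$-complete $KU$-modules with a $\mu$-action, that is, of local systems of such modules on $B\mu$. Denote its unit by $\mathbf 1$. For $Z\in\mathcal D$, put $h(Z)=(Z_{h\mu})^\wedge$. Set
$$Y=(KU\wedge X)^\wedge\in\mathcal D,\qquad W=h(Y).$$
The group $\Gamma$ acts on both. By Lemma 2.2, $\pi_0Y=K_0(B)^\wedge$. Lemmas 2.2 and 4.2 give $\pi_1W=0$ and an exact sequence
$$0\to\pi_0W\to\widehat M\to\mathbb Z_\ell^{\,w-w_\ell}\to0,\tag{5.1}$$
whose first map is $\Gamma$-equivariant.

By Atiyah's completion theorem, $\widehat{KU}^1(B\mu)=0$ and
$$E:=\pi_0\operatorname{End}_{\mathcal D}(\mathbf 1)=\widehat{KU}^0(B\mu)=\mathbb Z_\ell[t]/(t^{w_\ell}-1).$$
Let $\varepsilon:E\to\mathbb Z_\ell$ be the augmentation, and let $\rho=1+t+\dots+t^{w_\ell-1}$. Then $\rho E=\mathbb Z_\ell\rho$ and $\rho^2=w_\ell\rho$. The quotient $E/\rho$ is torsion-free.

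The Tate spectrum $KU^{t\mu}$ is rational [GM, §19]. So the norm map $h(\mathbf 1)\to\mathbf 1^{h\mu}$ is an equivalence. Thus $\pi_0h(\mathbf 1)=E$ as an $E$-module, and $\pi_1h(\mathbf 1)=0$. The canonical map $\mathbb Z_\ell=\pi_0\mathbf 1\to\pi_0h(\mathbf 1)$ is $E$-linear, and its composite with $\varepsilon$ is multiplication by $w$. Hence
$$\operatorname{im}\big(\pi_0\mathbf 1\to\pi_0h(\mathbf 1)\big)=\mathbb Z_\ell\rho.\tag{5.2}$$

We also need an orientation fact. *If $Z\in\mathcal D$ has underlying module $\Sigma^d\widehat{KU}$ and $\mu$ acts trivially on $\pi_dZ$, then $Z\simeq\Sigma^d\mathbf 1$.* Indeed, the obstructions to lifting a generator of $\pi_dZ$ to $\pi_dZ^{h\mu}$ lie in $H^{j+1}(\mu;\pi_j\widehat{KU})$ for $j\geq1$. All these groups vanish.

**Lemma 5.1.** *Exactly one of the following holds.*

* **Case I.** *$\ell\ne\operatorname{char}F$ and $\chi|_\mu=1$. Then $Y\simeq\mathbf 1$ and $\pi_0W\cong E$.*
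* **Case II.** *$\ell=\operatorname{char}F$ or $\chi|_\mu\ne1$. Then $m_\ell=1$, the group $(\pi_0Y)_\mu$ is finite, and $\pi_0W\cong\mathbb Z_\ell^{w_\ell-1}$.*

*Proof.* In Case I, $d=d_\ell$ is even: it is zero in positive characteristic, and $\chi(-1)=(-1)^d$ in characteristic zero. Apply Lemma 3.2, the orientation fact and Bott periodicity.

If $\ell=\operatorname{char}F$, then $Y=0$ and $n_\ell=w_\ell=1$. So suppose $\chi|_\mu\ne1$. Then $\operatorname{char}F=0$, and $(\pi_0Y)_\mu$ is finite. If $\ell\nmid w$, then $\chi(\zeta)-1$ is a unit for some $\zeta\in\mu$. Hence $W=0$ and $n_\ell=w_\ell=1$.

Now let $\ell\mid w$. If $\ell$ is odd, $R_\ell[1/\ell]$ is an algebra over $\mathbb Q_\ell(\zeta_\ell)$. For $\zeta\in\mu$, the root of unity $\chi(\zeta)$ is then the norm of a unit of that field. It lies in $1+\ell\mathbb Z_\ell$, so it equals $1$. If $\ell=2$ and $4\mid w$, the same argument applies with $\mathbb Q_2(i)$ and $1+4\mathbb Z_2$. Both contradict $\chi|_\mu\ne1$.

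Therefore $\ell=w_\ell=2$ and $\chi(\mu)=\{\pm1\}$, which gives $n_2=2$. Let $\sigma$ be the real line on which $\mu$ acts by $\chi$. Its kernel $\nu'$ has odd order. The orientation fact gives $Y\simeq\Sigma^{d-1}S^\sigma\wedge\mathbf 1$. The cofibre sequence $(\mu/\nu')_+\to S^0\to S^\sigma$ identifies $W$ with a shift of the cofibre of $\widehat{KU}\to h(\mathbf 1)$. By (5.2), its homotopy is $E/\rho=\mathbb Z_2$ in one parity and zero in the other. Since $\pi_1W=0$, we get $\pi_0W=\mathbb Z_2$. ∎

**Lemma 5.2.** *In Case I, $\widehat{M'}$ has rank at most one, and $\Gamma$ acts on it by $\chi$. In Case II, $\widehat{M'}=0$. In both cases $M''_{(\ell)}\cong\mathbb Z_{(\ell)}^{w-1}$.*

*Proof.* By (5.1) and Lemma 5.1, $\widehat M$ is free of rank $w$ in Case I and of rank $w-1$ in Case II. Since $M''$ is torsion-free, the sequence $0\to\widehat{M'}\to\widehat M\to\widehat{M''}\to0$ is exact.

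By Lemma 4.3, $w\widehat{M'}$ lies in $\operatorname{ind}(\pi_0Y)$, which is a quotient of $(\pi_0Y)_\mu$. This proves the assertions about $\widehat{M'}$.

It follows that $\dim M''/\ell\ge w-1$, whereas $M''\subset\Omega$ has rank at most $w-1$. Lifts of a basis of $M''/\ell$ generate a free pure submodule of $M''_{(\ell)}$. This submodule has full rank, so it is all of $M''_{(\ell)}$. ∎

In Case I, fix an equivalence $Y\simeq\mathbf 1$. Each $\gamma\in\Gamma$ then acts on $Y$ by a unit $u(\gamma)\in E^\times$.

**Lemma 5.3.** *In Case I, $w_\ell$ divides $n_\ell$, and*
$$u(\gamma)=1+\frac{\chi(\gamma)-1}{w_\ell}\,\rho .$$

*Proof.* The element $\gamma$ acts on $\pi_0W=E\subset\widehat M$ by multiplication by $u(\gamma)$. Lemma 4.3 gives $w(\gamma-1)\widehat M\subset\operatorname{ind}(\pi_0Y)$. By (5.2), the last group is $\mathbb Z_\ell\rho$. Since $E/\rho$ is torsion-free, $u(\gamma)-1=c\rho$ with $c\in\mathbb Z_\ell$. Applying $\varepsilon$ gives $\chi(\gamma)-1=cw_\ell$. ∎

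The next lemma is the key step. For $x\in E$, let $\mathbf 1/x$ denote the cofibre of $x:\mathbf 1\to\mathbf 1$.

**Lemma 5.4.** *In Case I, let $\Delta\le\Gamma$ have basis $\gamma_1,\dots,\gamma_r$, and put $x_i=u(\gamma_i)-1$. Then*
$$Y_{h\Delta}\simeq\mathbf 1/x_1\otimes\dots\otimes\mathbf 1/x_r\quad\text{in }\mathcal D.$$
*Under this equivalence, $Y\to Y_{h\Delta}$ is the tensor product of the maps $\mathbf 1\to\mathbf 1/x_i$.*

*Proof.* Let $\mathcal C$ be the symmetric monoidal $\infty$-category of $\ell$-complete spectra with a $\mu$-action. By Lemma 3.2, $\widehat X$ is invertible in $\mathcal C$. Its $\Delta$-action is a map from the torus $\mathbb T^r=B\Delta$ to the space $\operatorname{Pic}(\mathcal C)$ of invertible objects. Tensoring with the constant object $\widehat X^{-1}$ gives a pointed map $f$ into the unit component $\operatorname{Pic}_0(\mathcal C)$. The $\Delta$-action on $Y\simeq\mathbf 1$ is classified by
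$$\mathbb T^r\xrightarrow{f}\operatorname{Pic}_0(\mathcal C)\xrightarrow{\ \kappa\ }\operatorname{Pic}_0(\mathcal D),$$
where $\kappa$ is the infinite loop map given by extension of scalars to $\widehat{KU}$.

We claim that $\pi_j\kappa=0$ for $j\ge2$. This homomorphism is the unit map
$$\pi_{j-1}\operatorname{Map}_*(B\mu_+,\widehat{\mathbb S})\to\pi_{j-1}\operatorname{Map}_*(B\mu_+,\widehat{KU}).$$
The target vanishes when $j$ is even. When $j-1=2s>0$, it is $E\beta^s$, where $\beta$ is the Bott class. Choose an integer $k>1$ with $k\equiv1\pmod{\ell w_\ell}$. The stable Adams operation $\psi^k$ fixes the image of the unit map. It also fixes $t$, so it acts on $E\beta^s$ by $k^s$. Since $E$ is torsion-free, the image is zero. This proves the claim.

The torus splits stably as a wedge of spheres. So for any connected infinite loop space $V$, pullback along the projections $\mathbb T^r\to S^{|J|}$ gives an isomorphism
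$$[\mathbb T^r,V]_*\cong\bigoplus_{\emptyset\ne J\subset\{1,\dots,r\}}\pi_{|J|}V,$$
natural for infinite loop maps. By the claim, all components of $\kappa f$ with $|J|\geq2$ vanish.

Addition in $\operatorname{Pic}$ is the tensor product. Hence the local system classified by $\kappa f$ is the external tensor product of $r$ local systems on circles, with fibre $\mathbf 1$ and monodromies $u(\gamma_i)$. Its colimit is the tensor product of their colimits, and these are the objects $\mathbf 1/x_i$. ∎

## 6. Finitely generated subgroups of $\Gamma$

Call a finitely generated subgroup $\Delta\le\Gamma$ *$\ell$-large* if:

* its rank is at least $2$;
* $\Sigma\subset\mu\times\Delta$;
* in Case I, it contains an element $\gamma$ with $(\chi(\gamma)-1)\mathbb Z_\ell=n_\ell\mathbb Z_\ell$.

All sufficiently large finitely generated subgroups are $\ell$-large.

**Proposition 6.1.** *If $\Delta$ is $\ell$-large of rank $r$, then for $i=0,1$,*
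$$K_i(B_\Delta)_{(\ell)}\cong\mathbb Z_{(\ell)}^{(w-1)2^{r-1}}\oplus(\mathbb Z/m_\ell)^{2^{r-2}}.$$
*In Case I, if $z\in K_0(B)$ generates the $\mathbb Z_\ell$-module $\pi_0Y$, then its image in $K_0(B_\Delta)_{(\ell)}$ has order $m_\ell$.*

*Proof.* The rank is given by (4.1).

*Finite generation.* Use Kasparov's spectral sequence
$$H_p(\Delta;K_q(B_1))\Rightarrow K_{p+q}(B_\Delta).$$
Its coefficients are $M$ for even $q$ and zero for odd $q$. We have $M'\otimes\mathbb Q=\bigoplus_{j\text{ even}}H_j(X;\mathbb Q)_\mu$. So Lemma 3.3 gives $H_*(\Delta;M'\otimes\mathbb Q)=0$, and therefore
$$H_p(\Delta;M')_{(\ell)}\cong H_{p+1}(\Delta;\widehat{M'}\otimes_{\mathbb Z_\ell}\mathbb Q_\ell/\mathbb Z_\ell).$$
By Lemma 5.2 this group is zero in Case II. In Case I it is a subquotient of a finite power of $\mathbb Q_\ell/\mathbb Z_\ell$ and is killed by $n_\ell$, so it is finite. Lemmas 4.3 and 5.2 also give
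$$H_*(\Delta;M'')_{(\ell)}=\mathbb Z_{(\ell)}^{w-1}\otimes\Lambda^*\Delta .$$
Hence $K_i(B_\Delta)_{(\ell)}$ is finitely generated over $\mathbb Z_{(\ell)}$.

*Case II.* The localized $E^2$-page is free and has the same rank as the abutment. So all differentials vanish and the abutment is free, as required.

*Case I.* By finite generation, $\pi_i\mathbf K(B_\Delta)^\wedge=K_i(B_\Delta)\otimes\mathbb Z_\ell$. By Lemma 4.2, the torsion subgroup of $K_i(B_\Delta)_{(\ell)}$ is therefore that of $\pi_ih(Y_{h\Delta})$.

Choose a basis of $\Delta$ such that
$$(\chi(\gamma_1)-1)\mathbb Z_\ell=n_\ell\mathbb Z_\ell,\qquad\chi(\gamma_j)\equiv1\pmod{n_\ell^2}\quad(j\ge2).$$
To do so, note that any basis contains an element with the first property. If $n_\ell>1$, its image generates the cyclic group $(1+n_\ell\mathbb Z_\ell)/(1+n_\ell^2\mathbb Z_\ell)$. Multiply the other basis elements by suitable powers of it.

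By Lemma 5.3, $x_1$ is a unit multiple of $m_\ell\rho$. So $x_1^2$ is a unit multiple of $(n_\ell^2/w_\ell)\rho$, and it divides $x_j$ for $j\geq2$.

Moreover, $x_1^2$ acts as zero on $\mathbf 1/x_1$. Indeed, multiplication by $x_1$ on $\mathbf 1/x_1$ factors through the boundary map $\partial:\mathbf 1/x_1\to\Sigma\mathbf 1$, and $x_1\partial=0$. Lemma 5.4 now gives
$$Y_{h\Delta}\simeq\mathbf 1/x_1\otimes(\mathbf 1\oplus\Sigma\mathbf 1)^{\otimes(r-1)},$$
and the canonical map $\mathbf 1/x_1\to Y_{h\Delta}$ is split injective. Finally,
$$\pi_0h(\mathbf 1/x_1)=E/m_\ell\rho E\cong\mathbb Z_\ell^{w_\ell-1}\oplus\mathbb Z/m_\ell,\qquad\pi_1h(\mathbf 1/x_1)=\ker\varepsilon\cong\mathbb Z_\ell^{w_\ell-1}.$$
So each parity of $\pi_*h(Y_{h\Delta})$ has torsion subgroup $(\mathbb Z/m_\ell)^{2^{r-2}}$. By (5.2), the class $z$ maps to a unit multiple of $\rho$ in $E/m_\ell\rho E$. This element has order $m_\ell$. ∎

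## 7. Proofs of Theorem A and Corollary B

**Theorem A(1).** The $m_\ell$ are integers by Lemmas 5.1 and 5.3. We have $K_*(\mathfrak A[R])=\varinjlim K_*(B_\Delta)$, where $\Delta$ runs through the $\ell$-large subgroups.

By Proposition 6.1, the $\ell$-primary torsion is a filtered colimit of free $\mathbb Z/m_\ell$-modules. It is therefore flat over $\mathbb Z/m_\ell$, and hence free. If $m_\ell>1$ we are in Case I. A class $z$ as in Proposition 6.1 exists because $\pi_0Y=K_0(B)^\wedge$. Its image has order $m_\ell$ at every stage, hence also in the localized colimit.

By (2.1), $[1]$ is a torsion element. Its $\ell$-component is determined as follows.

* If $\ell=\operatorname{char}F$, there is no $\ell$-torsion.
* If $\ell$ is a nonzero nonunit of $R$, then $N(\ell)-1=\ell^{d_\ell}-1$ is prime to $\ell$. By (2.1) the $\ell$-component is zero.
* If $\ell$ is invertible in $R$, then $d_\ell=0$ and $\chi_\ell=1/N$, so we are in Case I. The class $[1_{\bar R}]\in K_0(B)$ comes from $1\in H_0(X)=\pi_0X$, and so it generates $\pi_0Y$. By Proposition 6.1 the $\ell$-component has order $m_\ell$.

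Thus $[1]$ has order $e(R)$.

**Theorem A(2).** Choose a basis of $\Gamma$, and let $\Delta_r$ be generated by its first $r$ elements. Fix $\ell$, take $r$ large, and put
$$Q_r=\big(K_0(B_{\Delta_r})\oplus K_1(B_{\Delta_r})\big)_{(\ell)}.$$
Proposition 6.1 gives an abstract isomorphism $Q_{r+1}\cong Q_r\oplus Q_r$. The Pimsner–Voiculescu sequence gives
$$0\to\operatorname{coker}\theta\to Q_{r+1}\to\ker\theta\to0,\qquad\theta=1-(\gamma_{r+1})_*\in\operatorname{End}Q_r .$$
Comparing ranks shows that $\operatorname{im}\theta$ is finite. Comparing torsion subgroups then gives
$$|\operatorname{tors}Q_r|^2=|\operatorname{tors}Q_{r+1}|\le|\operatorname{tors}Q_r|^2\big/|\operatorname{im}\theta| .$$
Hence $\theta=0$.

Since $|Q_{r+1}/\ell^k|=|Q_r/\ell^k|^2$ for all $k$, the resulting sequence $0\to Q_r\to Q_{r+1}\to Q_r\to0$ stays exact modulo every $\ell^k$. It is thus pure, and so it splits in each degree. Passing to the colimit,
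$$K_i(\mathfrak A[R])_{(\ell)}\cong\big(\mathbb Z_{(\ell)}^{w-1}\oplus\mathbb Z/m_\ell\big)^{(\infty)}.\tag{7.1}$$
This determines the torsion subgroup and the rank.

It remains to show that $L=K_i(\mathfrak A[R])/\mathrm{torsion}$ is free. Let $L'\subset L$ have finite rank, and let $L_0\subset L'$ be finitely generated of the same rank. By (4.1), $L$ embeds in the free $\mathbb Z[1/w]$-module $\Omega[1/w]\otimes\Lambda^*\Gamma$. Hence $(L'/L_0)[1/w]$ is finite. By (7.1), $(L'/L_0)_{(\ell)}$ is finite for each $\ell\mid w$. So $L'$ is finitely generated.

Pontryagin's criterion says that a countable torsion-free abelian group is free if its finite rank subgroups are free. Thus $L$ is free, and it splits off. ∎

**Corollary B.** By Theorem A, the K-groups determine, and are determined by, $m(R)$ and whether $w=1$. The order of $[1]$ is $e(R)$. Each nonzero primary component of $[1]$ has order $m_\ell$ in a free $\mathbb Z/m_\ell$-module, so it belongs to a basis. Hence $e(R)$ determines $[1]$ up to an automorphism of $K_0$.

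The Kirchberg–Phillips theorem [Rø, Chapter 8] now gives the classification. The last assertion follows because the invariant of $\mathcal Q_{\mathbb N}$ is $(\mathbb Z^{(\infty)},0,\mathbb Z^{(\infty)})$ by [C]. ∎

## 8. Global fields

**Proof of Theorem C.** Let $R_0=\mathbb Z$ in characteristic zero. Otherwise let $R_0=\mathbb F_p[x]$ for a nonconstant $x\in R$. The integral closure $O$ of $R_0$ in $F$ is finite over $R_0$. Since $R\cdot\operatorname{Frac}(R_0)=F$, we have $cO\subset R$ for some $0\ne c\in R_0$.

The ring $R'=RO$ is an overring of the Dedekind domain $O$. So it consists exactly of the elements that are integral at all $v\in P$, and it has finite quotients. Since $cR'\subset R$, the subring $R$ has finite index in $R'$. Thus $R$ has finite quotients, and it has the same $N$ and $\chi_\ell$ as $R'$. With normalized absolute values,
$$\chi_\ell(a)=\prod_{v\in P}|a|_v\cdot\prod_{v\in P,\ v\mid\ell}N_{F_v/\mathbb Q_\ell}(a).\tag{8.1}$$

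Let $k\geq1$ be invertible in $F$, and let $\psi$ be the Artin map from the idèles to $\operatorname{Gal}(F(\zeta_k)/F)\subset(\mathbb Z/k)^\times$. Write $\psi=\psi_P\psi_S$, where $\psi_T$ is the product of the local symbols over $T$.

By local class field theory, the symbol of $a$ at a finite place $v$ acts on $\ell$-power roots of unity with exponent $|a|_v^{-1}$ if $v\nmid\ell$. If $v\mid\ell$, the exponent is $(|a|_vN_{F_v/\mathbb Q_\ell}a)^{-1}$. By (8.1), $k$ divides $n=\prod_\ell n_\ell$ if and only if $\psi_P$ is trivial on $F^\times$.

We claim that this happens if and only if $\psi_P=1$ or $\psi_S=1$. Either condition is sufficient, by Artin reciprocity.

Conversely, suppose that $\psi_P$ is trivial on $F^\times$. Then so is $\psi_S$. Hence $(\psi_P,\psi_S)$ maps the idèle class group continuously onto a finite group. By Chebotarev's theorem, every element of that group is the image of an idèle supported at one place. So every element has a trivial coordinate. A group is not the union of two proper subgroups, which proves the claim.

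Now $\psi_T=1$ if and only if $\zeta_k\in F_v$ for all $v\in T$, that is, if and only if $k\mid w_T$. Both $w_P$ and $w_S$ are finite, since $R$ is neither a field nor exceptional. The divisors of $n$ are therefore exactly the integers dividing $w_P$ or $w_S$. This gives $n=\max(w_P,w_S)$.

If $S$ is finite, almost all places split completely in $F(\zeta_{w_P})$. Hence $w_P=w$ and $n=w_S$. ∎

**Examples.**

1. For $F=\mathbb Q$ we have $w_S=2$, so $m(R)=w_P/2$. For an odd prime $p$,
$$K_i(\mathfrak A[\mathbb Z_{(p)}])\cong\big(\mathbb Z\oplus\mathbb Z/\tfrac{p-1}2\big)^{(\infty)}.$$
The algebra $\mathfrak A[\mathbb Z_{(p)}]$ is isomorphic to $\mathcal Q_{\mathbb N}$ exactly for $p=2,3$. Thus subrings of $\mathbb Q$ already give infinitely many isomorphism classes.

2. For $R=\mathbb Z[i][1/3]$ we have $w=4$ and $w_S=8$, so $(m,e)=(2,1)$. For $R=\mathbb Z_{(5)}$ we have $(m,e)=(2,2)$. The two algebras are stably isomorphic but not isomorphic.

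3. For $S$-integers in a function field with constant field $\mathbb F_2$, both K-groups are $(\mathbb Z/(2^\delta-1))^{(\infty)}$. The algebra is $\mathcal O_2$ exactly when $\delta=1$.
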